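\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\pr}{\mbox{\textsc{pr}}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{High-order precision of empirical likelihood\\ without Cram\'er's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bartlett-corrected and the adjusted empirical likelihood give confidence regions with coverage error $O(n^{-2})$. This property rests on Cram\'er's condition, which fails for counts, scores and all other discrete data. In this paper, we show that dimension can take the place of smoothness. If the $q$-dimensional estimating function has enough moments and is not confined to a quadric, the coverage error is $O(n^{-2})$ for $q\ge8$ and $O(n^{-(q+1)/4+\varepsilon})$ for $q\le7$. The bounds are uniform over classes of populations defined by moments alone. For $q\le 7$, the exponent $(q+1)/4$ cannot be improved for any lattice population. The same upper bounds hold for bootstrap calibration and for the Edgeworth expansion of Hotelling's statistic. Binary data, which do lie on quadrics, attain the precision $O(n^{-2})$ when $q\ge19$.
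\end{abstract}

\section{Introduction}

The empirical likelihood (EL) gives confidence regions for parameters defined by estimating equations without a parametric model [Owen (1988) and Qin and Lawless (1994)]. One of its main attractions is that the coverage error can be reduced from $O(n^{-1})$ to $O(n^{-2})$. This can be done by a Bartlett correction [DiCiccio, Hall and Romano (1991) and Chen and Cui (2007)] or by expanding the contours [Tsao and Wu (2013)]. Liu and Chen (2010) showed that it can also be done by tuning the pseudo-observation of the adjusted empirical likelihood (AEL) of Chen, Variyath and Abraham (2008).

These results use the Edgeworth expansion of Bhattacharya and Ghosh (1978), and so they need Cram\'er's condition. No discrete population satisfies it. Yet estimating equations are routinely applied to discrete data, and the simulations of Liu and Chen (2010) include Poisson counts. For parametric models, the value of the Bartlett correction in the discrete case has long been questioned [Frydenberg and Jensen (1989)].

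The known theory gives little reason for hope. For the squared length of a standardized $q$-dimensional mean, the chi-square approximation is tied to lattice point problems [Esseen (1945) and Yarnold (1972)]. Its error is $O(n^{-1})$ for $q\ge5$ under moment conditions alone [Bentkus and G\"otze (1997) and G\"otze and Zaitsev (2014)]. No smooth expansion can do better in any dimension, because the distribution function may jump by order $n^{-1}$. For a scalar self-normalized sum of three-point variables, G\"otze and van Zwet (2006) found an oscillating term of order $n^{-1/2}$. For Hotelling's statistic, Berry--Esseen bounds are available under moment conditions [Liu, Shao, Shi and Xu (2026)], but the expansions assume smoothness [Kano (1995) and Fujikoshi (1997)]. Expansions can be recovered by adding noise [Babu and Singh (1989)] or under a weak Cram\'er condition [Angst and Poly (2017)]. The first changes the statistic and the second excludes lattices.

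We show that the EL is not subject to the $n^{-1}$ barrier. Suppose that the estimating function has enough moments and does not lie on a quadric. Then the Bartlett-corrected EL (BEL) and the AEL have coverage error
\[
O\bigl(n^{-2}+n^{-(q+1)/4+\varepsilon}\bigr),
\]
with no smoothness or arithmetic condition and no change to the methods. We prove a matching lower bound for every lattice population when $q\le7$. For lattice data, therefore, the correction improves the order of the error exactly when $q\ge4$. The precision $O(n^{-2})$ fails for $q\le6$ and holds for $q\ge8$. To our knowledge, these are the first expansions beyond order $n^{-1}$ for the EL or for Hotelling's statistic under conditions on moments alone.

\section{The EL and the Bartlett correction}

\subsection{The empirical likelihood and its adjustment}

Let $x_1,\ldots,x_n$ be independent copies of $X$, and let $g$ be a $q$-dimensional estimating function with $Eg(X;\theta_0)=0$ and positive definite covariance matrix $V$. Write $g_i=g(x_i;\theta_0)$ and let $\bar g$ be their mean. In its dual form, the EL ratio statistic at $\theta_0$ is
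\[
R_n=2\sup_\lambda\sum_{i=1}^n\log(1+\lambda\cdot g_i),
\]
where the supremum is over those $\lambda$ for which the logarithms are defined. The AEL statistic $R_n(a)$ is the same expression with one more term, corresponding to $g_{n+1}=-a\bar g$. The quadratic counterpart of $R_n$ is
\[
H_n=n\bar g^T\Bigl(n^{-1}\sum_{i=1}^ng_ig_i^T\Bigr)^{-1}\bar g .
\]
A statistic is set to $\infty$ when it is not defined. A confidence region consists of the values of $\theta$ at which the statistic does not exceed a quantile of $G_q$, the $\chi^2_q$ distribution function. All these statistics are unchanged when $g_i$ is replaced by $Y_i=V^{-1/2}g_i$. We write $Y$ for a generic $Y_i$ and $Y^r$ for its components.

\subsection{The Bartlett correction under Cram\'er's condition}

The Bartlett correction factor is
\[
b=\frac1q\Bigl\{\frac12E|Y|^4-\frac13\sum_{r,s,t}(EY^rY^sY^t)^2\Bigr\}.
\]
Its moment estimator $b_n$ is obtained by evaluating this formula at the empirical distribution of the $g_i$, centered and standardized. By the \emph{corrected statistics} we mean the BEL and AEL statistics
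\[
(1-b/n)R_n,\qquad(1-b_n/n)R_n,\qquad R_n(b/2),\qquad R_n(b_n/2).
\]
Cram\'er's condition is $\limsup_{|t|\to\infty}|Ee^{it\cdot Y}|<1$. We use only one consequence of the classical theory. If $Y$ is bounded and has a density, then for each $x>0$,
\begin{equation}\label{dhr}
\pr(R_n\le x)=G_q(x)-n^{-1}bxG_q'(x)+o(n^{-1})
\end{equation}
[DiCiccio, Hall and Romano (1991); see also the Appendix of Liu and Chen (2010)]. It serves to identify one coefficient.

\section{High-order approximation without smoothness}

\subsection{The main result}

For $P(y)=v\cdot y+y^T\mathsf Ay$ with $\mathsf A$ symmetric, let $\|P\|^2=|v|^2+\operatorname{tr}\mathsf A^2$. For $M\ge1$, let $\mathcal F(M)$ be the class of distributions with $EY=0$, identity covariance matrix and
\begin{equation}\label{class}
E|Y|^{42}\le M,\qquad \var\{P(Y)\}\ge\|P\|^2/M\quad\text{for all such }P.
\end{equation}
The second condition is a restriction on moments of order at most four. A given population satisfies it for some $M$ exactly when no nonzero polynomial of degree at most two vanishes on its support.

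\begin{theorem}\label{thm1}
Fix $q$, $M$, $\varepsilon>0$ and a compact interval $I\subset(0,\infty)$, and let
\[
r_n=n^{-2}+n^{-(q+1)/4+\varepsilon}.
\]
Uniformly over $\mathcal F(M)$ and $x\in I$, each corrected statistic $W$ satisfies
\begin{equation}\label{main}
\pr(W\le x)=G_q(x)+O(r_n).
\end{equation}
With the same uniformity,
\begin{align}
\pr(R_n\le x)&=G_q(x)-n^{-1}bxG_q'(x)+O(r_n),\label{mainR}\\
\pr(H_n\le x)&=G_q(x)+n^{-1}c_2(x)+O(r_n),\label{mainH}
\end{align}
where $c_2$ is the formal Edgeworth coefficient of $H_n$, defined in (\ref{low}). In particular, all three remainders are $O(n^{-2})$ when $q\ge8$.
\end{theorem}

The informal reason is that these statistics estimate the covariance matrix. The lattice that carries $\bar g$ is cut by an ellipsoid whose shape fluctuates by $n^{-1/2}$, and this fluctuation removes all but the lowest harmonics of the lattice. A similar effect is known for lattice point counts averaged over lattices in dimensions two and three [Holmin (2013)]. Here, however, the fluctuation comes from the same discrete sample, and the support may be arbitrary.

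The proof treats $R_n$ as the maximum over $\lambda$ of a sum $L(\lambda)$ of independent terms, as in the dual likelihood of Mykland (1995). We use stationary phase in reverse to write $e^{it\max L}$ as an integral of $e^{itL(\lambda)}$; for quadratic $L$ this is the Hubbard--Stratonovich identity. The problem then becomes that of measuring the set of $(t,\lambda)$ at which the characteristic function of one term has modulus close to one. Such sets are almost closed under addition, a fact used by Hal\'asz (1977). We combine this with two differencing steps, in the spirit of Weyl's method and of G\"otze (1979). Our differencing is applied to sets and avoids the Cauchy--Schwarz inequality, so it loses nothing in the exponent. Details are in the Appendix.

\subsection{The exponent is exact}

We call the population a lattice population if $Y$ takes its values in a translate of a discrete subgroup of $\R^q$.

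\begin{theorem}\label{thm2}
Consider any lattice population with $q\le7$ and $E|Y|^{42}<\infty$. Let $W$ be $R_n$, $H_n$ or a corrected statistic, and let $I\subset(0,\infty)$ be a compact interval of positive length. Let $\Psi_n$ be any smooth functions on $I$ whose derivatives of each order are bounded uniformly in $n$. Then
\[
\limsup_{n\to\infty}\,n^{(q+1)/4}\sup_{x\in I}|\pr(W\le x)-\Psi_n(x)|>0.
\]
\end{theorem}

Thus no further Edgeworth terms can improve the exponent in Theorem~\ref{thm1}. For lattice populations in $\mathcal F(M)$, the error of the BEL and the AEL has the following order, up to a factor $n^\varepsilon$ when $q\le7$:
\[
\begin{array}{c|cccccccc}
q&1&2&3&4&5&6&7&\ge8\\ \hline
\text{Error}&n^{-1/2}&n^{-3/4}&n^{-1}&n^{-5/4}&n^{-3/2}&n^{-7/4}&n^{-2}&O(n^{-2})
\end{array}
\]

\subsection{Populations on quadrics}

A component with only two values satisfies a quadratic equation, so (\ref{class}) excludes it. At the price of a higher dimension, only one block of the quadratic terms needs to be nondegenerate.

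\begin{theorem}\label{thm3}
Consider a fixed population with $q\ge19$ and $E|Y|^{42}<\infty$. Suppose that the components of $g(X;\theta_0)$, possibly after a nonsingular linear transformation, can be split into groups of sizes $\lfloor q/2\rfloor$ and $\lceil q/2\rceil$ with the following property: no quadratic polynomial that vanishes on the support contains a product of components from different groups. Then (\ref{main})--(\ref{mainH}) hold with remainder $O(n^{-2})$, uniformly for $x$ in compact subsets of $(0,\infty)$.
\end{theorem}

We do not claim that the number 19 or the number of moments is the smallest possible, and we leave open whether $n^\varepsilon$ can be removed when $q=7$. All results are for fixed $q$, and the constants depend on $q$. They concern the setting of Theorem 1 of Liu and Chen (2010). Statistics that involve profiling over $\theta$ are not covered.

\section{Applications}

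\subsection{Confidence regions for population mean}

Let $g(x;\theta)=x-\theta$. If the support contains a product of $q$ sets with three points each, then no quadric contains it. Theorem~\ref{thm1} therefore applies to the usual models for correlated counts, ordinal scores and rounded measurements, and so does Theorem~\ref{thm2} when the values are integers. For the Poisson mixtures simulated by Liu and Chen (2010), the exact exponent of the error is $3/4$ when $q=2$ and $1$ when $q=3$. With eight such counts the error is $O(n^{-2})$. For binary vectors in which every pattern has positive probability, the multilinear monomials are linearly independent, so Theorem~\ref{thm3} applies.

Hotelling's statistic is $T^2=(n-1)H_n/(n-H_n)$. Hence
\[
\pr(T^2\le x)=\pr\{H_n\le nx/(n-1+x)\},
\]
and by (\ref{mainH}) its formal expansion to order $n^{-1}$ is valid over $\mathcal F(M)$ with remainder $O(r_n)$.

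\subsection{Regression with discrete data}

Let $g=z\{y-m(z;\theta)\}$, where $z$ is a discrete random covariate vector and the response has at least three possible values for each $z$. If $c+v\cdot g+g^T\mathsf Ag$ vanishes on the support, then $v\cdot z=0$ and $z^T\mathsf Az=0$ for every possible $z$. Suppose that $z$ consists of an intercept and covariates that occur in all combinations, and that the moment condition holds. With at least three levels for each covariate, $v=0$ and $\mathsf A=0$, so Theorem~\ref{thm1} applies. With two levels, coded as $\pm1$, the matrix $\mathsf A$ is diagonal, so Theorem~\ref{thm3} applies.

\subsection{Bootstrap calibration}

An empirical distribution is discrete, but it belongs to a class $\mathcal F(M)$ with high probability. Theorem~\ref{thm1} therefore applies to it directly. Let $\hat c$ be the conditional $(1-\alpha)$th quantile of $R_n$ computed from a resample of $g_1-\bar g,\ldots,g_n-\bar g$.

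\begin{corollary}\label{cor}
Fix $\alpha\in(0,1)$. Uniformly over the populations in $\mathcal F(M)$ with $E|Y|^{126}\le M$,
\[
\pr(R_n\le\hat c)=1-\alpha+O(r_n).
\]
\end{corollary}

\appendix
\section*{Appendix}

Throughout, $\rho=n^{-1/2}$ and $N=n^\varepsilon$, with $\varepsilon$ small and $n$ large. It suffices to prove the bounds with a factor $N^C$ in place of $n^\varepsilon$, where the exponent $C$ depends only on $q$. We write $a\lesssim a'$ if $|a|$ is at most a constant times $a'$, and $a\prec a'$ if this holds up to a power of $\log n$. A quantity is \emph{negligible} if it is $O(n^{-j})$ for every $j$. In the proof of Theorem~\ref{thm1}, constants depend only on $q,M,I,\varepsilon$ and the order of any derivative or decay estimate involved.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $W$ be $R_n$, $H_n$ or a corrected statistic.

\step{Step 1: Reduction to the maximum of a sum.}
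Let $u(y)$ be the vector of centered monomials $y^\alpha-EY^\alpha$, $1\le|\alpha|\le6$, and put $S=\rho\sum_iu(Y_i)$. This vector contains the entries of $Z=\rho\sum_iY_i$ and $U=\rho\sum_i(Y_iY_i^T-EYY^T)$. For independent copies $\xi_i$ of a centered variable $\xi$ and $r>2$, the inequality of Fuk and Nagaev (1971) states that
\[
\pr\Bigl(\Bigl|\sum_{i=1}^n\xi_i\Bigr|>v\Bigr)\le C_rnv^{-r}E|\xi|^r+2\exp\{-c_rv^2/(nE\xi^2)\}.
\]
Hence the event $E_n=\{|S|\le\log n,\ n^{-1}\sum_i|Y_i|^7\le M+1\}$ has probability $1-O(\rho^5)$.

Consider functions of the form
\begin{equation}\label{psi}
\psi(\lambda,y)=2\rho\lambda\cdot y-\rho^2(\lambda\cdot y)^2+\rho^3\Theta(\lambda,y,\rho),\qquad L(\lambda)=\sum_{i=1}^n\psi(\lambda,Y_i),
\end{equation}
where $\Theta$ is a polynomial of degree at most six in $y$. For a polynomial $\Pi$, we have
\begin{equation}\label{Pi}
L(\lambda)=2\lambda\cdot Z-|\lambda|^2+\rho\Pi(\lambda,S,\rho),\qquad\Pi(\lambda,S,0)=E\Theta(\lambda,Y,0)-\lambda^TU\lambda .
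\end{equation}
We use (\ref{Pi}) to define $L$ for all values of $S$. When $|S|\le3\log n$, the Hessian of $L$ is $-2$ times the identity plus $o(1)$ on the ball $|\lambda|\le10\log n$. So $L$ has a unique critical point $\hat\lambda$ in this ball, and $\hat\lambda-Z\prec\rho$. By the implicit function theorem, every derivative of $\hat\lambda$ and $L(\hat\lambda)$ in $(S,\rho)$ is $\prec1$, and their Taylor coefficients at $\rho=0$ are polynomials in $S$.

We claim that there are a function $\psi$ as in (\ref{psi}) and a polynomial $Q$ such that
\begin{equation}\label{red}
W-\tilde W\prec\rho^5\ \text{ on }E_n,\qquad\text{where }\tilde W=L(\hat\lambda)+\rho^4Q(S).
\end{equation}
For $H_n$, take $\Theta=0$ and $Q=0$. For $R_n$, take $Q=0$ and let $\psi=\psi_0$ be the Taylor polynomial of degree six of $2\log(1+\rho\lambda\cdot y)$, with sum $L_0$. On $E_n$ we have $\max_i|Y_i|\lesssim n^{1/7}$, and the total Taylor remainder on the ball is $\prec\rho^7\sum_i|Y_i|^7\lesssim\rho^5$. The exact objective is concave and its maximum over the ball is interior, so this maximum is global.

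For the corrected statistics, write $b_n=b+\rho b^{(1)}\cdot S+\rho^2b^{(2)}(S)$ up to an error $\prec\rho^3$, where $b^{(2)}$ is a polynomial. When $b$ itself is used, set $b^{(1)}=0$ and $b^{(2)}=0$. Take
\begin{align*}
\psi&=\psi_0-b\rho^3\lambda\cdot y-\rho^4|\lambda|^2b^{(1)}\cdot u(y)&&\text{for the AEL},\\
\psi&=(1-b\rho^2)\psi_0-\rho^4|\lambda|^2b^{(1)}\cdot u(y)&&\text{for the BEL}.
\end{align*}
Up to errors $\prec\rho^5$, the objectives are $L_0+2\log(1-b_n\rho^2\lambda\cdot Z/2)$ and $(1-b_n\rho^2)L_0$. To the same accuracy, they equal $L+\delta$ with
\[
\delta(\lambda)=-j\rho^3(b^{(1)}\cdot S)\,\lambda\cdot(Z-\lambda)+\rho^4\times\text{a polynomial in }(\lambda,S),
\]
where $j=1$ and $j=2$, respectively. Since $\nabla\delta\prec\rho^3$, strong concavity gives $\max(L+\delta)-L(\hat\lambda)-\delta(\hat\lambda)\prec\rho^6$. Expanding $\hat\lambda$ in $\rho$ gives $\delta(\hat\lambda)-\rho^4Q(S)\prec\rho^5$ for a polynomial $Q$. This proves (\ref{red}).

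In each case, the coefficients of $\Theta$ and $Q$ are polynomials in the moments of $Y$. Also, $\psi$ is invariant under $(\lambda,\rho)\mapsto(-\lambda,-\rho)$, so $L(\hat\lambda)$ is invariant under $(S,\rho)\mapsto(-S,-\rho)$.

\step{Step 2: Smoothing.}
Fix a smooth even function $\Omega_0:\R\to[0,1]$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\Omega=\Omega_0(|S|/\log n)$ and $\mu(f)=E\{\Omega f(\tilde W)\}$, and let $1_x$ be the indicator of $(-\infty,x]$. By Step 1, for some $\delta_n\prec\rho^5$,
\begin{equation}\label{sand}
\mu(1_{x-\delta_n})-O(\rho^5)\le\pr(W\le x)\le\mu(1_{x+\delta_n})+O(\rho^5).
\end{equation}
It is therefore enough to expand $\mu(1_x)$.

Let $\kappa$ be the Schwartz function with $\int e^{itv}\kappa(v)\,dv=\Omega_0(t)$, and let $\kappa_T(v)=T\kappa(Tv)$. The bounded function $|1_0*\kappa-1_0|$ decays faster than any power. It is thus dominated by a Schwartz function $\kappa^*$ with Fourier transform supported in $[-2,2]$. Indeed, one may sum the integer translates of $\kappa(cv)^2$, for a small $c$, with rapidly decreasing weights. The two functions
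\[
f(v)=(1_0*\kappa\pm\kappa^*)\{n^2(v-x)\}
\]
lie above and below $1_x$, and $\int|f-1_x|=O(n^{-2})$. We expand $\mu(f)$ for either choice.

Put $T_0=N^4$. Then $f=f_0+\sum_Tf_T$, where $f_0=f*\kappa_{T_0}$ and $f_T=f*(\kappa_T-\kappa_{T/2})$. The sum is over $T=2T_0,4T_0,\ldots$ with $T\le4n^2$. Moreover,
\begin{equation}\label{fT}
f_T(v)=\int e^{it(v-x)}a_T(t)\,dt,\qquad a_T^{(j)}\lesssim T^{-1-j},
\end{equation}
where $a_T$ is supported in $T/2\le|t|\le2T$.

\step{Step 3: Low frequencies.}
Let $\Sigma=\var(S)$, which may be singular. The summands of $S$ have seven bounded moments. Taylor expansion of the log characteristic function gives, for $|\eta|\le N^5$,
\[
Ee^{i\eta\cdot S}=e^{-\eta^T\Sigma\eta/2}\sum_{j=0}^4\rho^jp_j(i\eta)+O(N^C\rho^5).
\]
Here $p_j$ is the usual Edgeworth polynomial, which has the parity of $j$. The derivatives of order $j$ of $\Phi(S)=\Omega f_0(\tilde W)$ are $\prec T_0^j$. The integral of the modulus of its Fourier transform over $|\eta|>N^5$ is therefore negligible. By Fourier inversion,
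\[
\mu(f_0)=\sum_{j=0}^4\rho^jE\{p_j(\partial)\Phi\}(S^G)+O(N^C\rho^5),
\]
where $S^G$ is centered normal with covariance matrix $\Sigma$. The event $|S^G|>\log n$ has negligible probability. Expanding $f_0(\tilde W)$ in $\rho$ and conditioning on the $Z$-component gives
\[
\mu(f_0)=\sum_{j=0}^4\rho^j\Lambda_j(f_0)+O(N^C\rho^5),\qquad\Lambda_j(f)=\sum_l\int f^{(l)}(|z|^2)\pi_{jl}(z)\phi(z)\,dz .
\]
The sum over $l$ is finite, $\phi$ is the standard normal density, and the $\pi_{jl}$ are polynomials in $z$ and in the moments of $Y$. The invariance noted in Step 1 and the symmetry of $S^G$ give $\Lambda_1=\Lambda_3=0$.

On $(0,\infty)$, the functional $\Lambda_j$ is integration against a smooth function, as one sees by using polar coordinates and integrating by parts. So $c_j(x)=\Lambda_j(1_x)$ is well defined and smooth for $x>0$, and $c_0=G_q$. Let $\chi_0\in C_c^\infty(0,\infty)$ equal one near $I$. The function $(1-\chi_0)(f_0-1_x)$ and its derivatives are negligible. So is $\Lambda_j\{\chi_0(f_0-f)\}$, because all moments of $\kappa$ of positive order vanish. Finally, $\Lambda_j\{\chi_0(f-1_x)\}=O(n^{-2})$. Hence
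\begin{equation}\label{low}
\mu(f_0)=G_q(x)+n^{-1}c_2(x)+O(n^{-2}),\qquad c_2(x)=\Lambda_2(1_x).
\end{equation}

\step{Step 4: Reverse stationary phase.}
For a smooth $\chi$ supported in $|\lambda|\le8\log n$, put
\[
B_\chi(t,S)=|t|^{q/2}\int\chi(\lambda)e^{it\{L(\lambda)-L(\hat\lambda)\}}\,d\lambda .
\]
By Taylor's formula, $L(\hat\lambda)-L(\lambda)=(\lambda-\hat\lambda)^T\mathsf M(\lambda-\hat\lambda)$. The difference between $\mathsf M=\mathsf M(\lambda,S)$ and the identity is $\prec\rho$, as are its derivatives. So $v=\mathsf M^{1/2}(\lambda-\hat\lambda)$ is a valid change of variables on the ball. Write
\[
\tilde\chi(v)=\chi(\lambda)|\det(\partial\lambda/\partial v)|=\int e^{i\eta\cdot v}\Xi(\eta)\,d\eta .
\]
The Fresnel integral gives
\begin{equation}\label{fres}
B_\chi(t,S)=c_\pm\int e^{i|\eta|^2/(4t)}\,\Xi(\eta)\,d\eta ,
\end{equation}
where $c_\pm$ has modulus $\pi^{q/2}$ and depends only on $q$ and the sign of $t$.

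First take $\chi_1(\lambda)=\Omega_0\{|\lambda|/(4\log n)\}$. By (\ref{fres}), $B_{\chi_1}-c_\pm\prec\rho+|t|^{-1}$ and $\partial_S^\alpha\partial_t^jB_{\chi_1}\prec|t|^{-j}$. For $T_0\le|t|\le8n^2$, we thus have the exact identity
\begin{equation}\label{rep}
\Omega e^{it\tilde W}=|t|^{q/2}\Phi_t(S)\int\chi_1(\lambda)e^{itL(\lambda)}\,d\lambda,\qquad\Phi_t(S)=\frac{\Omega e^{it\rho^4Q(S)}}{B_{\chi_1}(t,S)} .
\end{equation}
The function $\Phi_t$ is bounded, and each of its derivatives in $S$ is $\prec1$.

Now fix $T$, and let
\[
w=N\max(T^{-1/2},\rho),\qquad\chi_2(\lambda)=\Omega_0\{(|\lambda|-\sqrt x)/w\}.
\]
Note that $w\le1/N$ and $Tw^2\ge N^2$. Insert (\ref{rep}) into (\ref{fT}) and replace $\chi_1$ by $\chi_2$. This changes $\Omega f_T(\tilde W)$ by
\begin{equation}\label{chg}
\Omega\int a_T(t)e^{it(\tilde W-x)}B_\chi(t,S)/B_{\chi_1}(t,S)\,dt,\qquad\chi=\chi_1-\chi_2 .
\end{equation}
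For this $\chi$ we have $\Xi(\eta)\prec(1+w|\eta|)^{-j}$ for every $j$. If $\bigl||\hat\lambda|-\sqrt x\bigr|<w$, then $\tilde\chi$ vanishes near zero and all moments of $\Xi$ vanish. Expanding the exponential in (\ref{fres}) gives $B_\chi\prec w^{-q}(Tw^2)^{-j}$ for every $j$. Otherwise $|\tilde W-x|\gtrsim w$, because $\tilde W-|\hat\lambda|^2\prec\rho$. In that case we integrate by parts in $t$, using $T|\tilde W-x|\gtrsim N$ and $\partial_t^jB_\chi\prec w^{-q}T^{-j}$. In both cases (\ref{chg}) is negligible. Up to a negligible term, therefore,
\begin{equation}\label{hf}
\mu(f_T)\lesssim T^{q/2-1}\int_{T/2\le|t|\le2T}\int\chi_2(\lambda)\bigl|E\{\Phi_t(S)e^{itL(\lambda)}\}\bigr|\,d\lambda\,dt .
\end{equation}

\step{Step 5: Resonance.}
Let $Y'$ be an independent copy of $Y$. By (\ref{class}) and H\"older's inequality, there is a ball $\mathcal B$, depending only on $q$ and $M$, such that
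\[
E[\{P(Y)-P(Y')\}^2;\,Y,Y'\in\mathcal B]\ge\|P\|^2/M .
\]
For a real function $h$, define $[h]\ge0$ by
\[
[h]^2=E\bigl\{|e^{ih(Y)}-e^{ih(Y')}|^2;\,Y,Y'\in\mathcal B\bigr\}.
\]
Then $[h\pm h']\le[h]+[h']$, $[h]\le2\sup_{\mathcal B}|h|$ and $|Ee^{ih(Y)}|^2\le1-[h]^2/2$. Since $|e^{iv}-1|\ge2|v|/\pi$ for $|v|\le\pi$, there is a constant $\delta_0>0$ such that, for $P$ as in (\ref{class}),
\begin{equation}\label{sep}
\|P\|\le\delta_0\quad\text{implies}\quad\|P\|\lesssim[P].
\end{equation}
Call $h$ \emph{resonant} if $[h]\le CN\rho$. The constant $C$ may increase at each of finitely many steps. From now on, errors in functions of $y$ are measured in the supremum norm on $\mathcal B$.

Write $\Phi_t(S)=\int e^{i\eta\cdot S}\hat\Phi_t(\eta)\,d\eta$. By independence,
\[
E\{\Phi_t(S)e^{itL(\lambda)}\}=\int\hat\Phi_t(\eta)\bigl(E\exp\{it\psi(\lambda,Y)+i\rho\eta\cdot u(Y)\}\bigr)^n\,d\eta .
\]
The range $|\eta|>N^{1/2}$ contributes a negligible amount. If $t\psi(\lambda,\cdot)$ is not resonant, the $n$th power has modulus at most $e^{-cN^2}$ in the remaining range. Thus only resonant pairs $(t,\lambda)$ contribute to (\ref{hf}), and for them the expectation is bounded. The following lemma, proved below, is the core of the argument.

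\begin{lemma}\label{lem1}
For $T_0\le T\le4n^2$, let $\mathcal V_T$ be the Lebesgue measure of the set of $(t,\lambda)$ such that $T/2\le t\le2T$, $\bigl||\lambda|-\sqrt x\bigr|\le2w$ and $t\psi(\lambda,\cdot)$ is resonant. Then $T^{q/2-1}\mathcal V_T\lesssim N^C\rho^{(q+1)/2}$.
\end{lemma}

\step{Step 6: Conclusion.}
There are $O(\log n)$ values of $T$. By (\ref{sand}), (\ref{low}), (\ref{hf}) and Lemma~\ref{lem1},
\[
\pr(W\le x)=G_q(x)+n^{-1}c_2(x)+O(n^{-2}+N^Cn^{-(q+1)/4}).
\]
This proves (\ref{mainH}). It also proves the rest of the theorem for $q\le3$, since then $r_n\ge n^{-1}$.

Let $q\ge4$ and $W=R_n$. A bounded $Y$ with a density belongs to some $\mathcal F(M)$, so comparison with (\ref{dhr}) gives $c_2(x)=-bxG_q'(x)$ for such $Y$. Both sides are polynomials in the moments. The moments of a general $Y$ can be approximated by truncating, adding small uniform noise and standardizing. The identity therefore holds for every $Y$ with $E|Y|^{42}<\infty$, and (\ref{mainR}) follows.

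For a corrected statistic, the Taylor series of $\tilde W$ differs from that for $R_n$ by $-b\rho^2|Z|^2$ and terms of higher order in $\rho$. This adds $-b\int f'(v)vG_q'(v)\,dv$ to $\Lambda_2(f)$, and hence adds $bxG_q'(x)$ to $c_2(x)$. So $c_2=0$, which proves (\ref{main}).
\end{proof}

The proof of Lemma~\ref{lem1} uses the following differencing principle.

\begin{lemma}\label{lem2}
Let $\mathcal U$ be a finite union of nonoverlapping translates of a box $B$. Let $h(z)$ and $D(z,v)$ be real functions on $\mathcal B$, depending continuously on $z\in\mathcal U$ and $v\in B-B$. Suppose that
\[
h(z'')-h(z')=D(z,z''-z')+O(\rho)
\]
whenever $z,z',z''$ lie in the same translate. If $z$ and $v$ are independent and uniform on $\mathcal U$ and $B-B$, then
\[
\pr\{h(z)\text{ is resonant}\}\lesssim\pr\{D(z,v)\text{ is resonant}\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of points of one translate at which $h$ is resonant. If it is not empty, fix $z'\in\mathcal R$. By subadditivity, $D(z,v)$ is resonant for every $z$ in the translate and every $v\in\mathcal R-z'$. The set $\mathcal R-z'$ has the same measure as $\mathcal R$. Integrate over $z$ and sum over the translates.
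\end{proof}

\begin{proof}[Proof of Lemma \ref{lem1}]
Put $K=T\rho$ and $\tau=K^{1/2}$, so that $N^4\rho\le K\le4\rho^{-3}$. The shell is covered by $2q$ sectors. After permuting and reflecting coordinates, it suffices to treat the sector $\lambda_1\ge|\lambda|/\sqrt q$. Write $y=(y_1,y_*)$ with $y_*\in\R^{q-1}$, and likewise for other vectors. When $q=1$, the $(q-1)$-dimensional variables are absent. Use the variables
\[
\xi=t\rho\lambda,\qquad s=\lambda_1,\qquad\omega=\xi_*/\xi_1=\lambda_*/\lambda_1,
\]
and put $\ell_\omega(y)=y_1+\omega\cdot y_*$. The region is contained in one of the form
\begin{equation}\label{reg}
\xi_1\asymp K,\qquad|\omega|\lesssim1,\qquad|s-s_0(\omega)|\lesssim w,\qquad s_0(\omega)=\{x/(1+|\omega|^2)\}^{1/2}.
\end{equation}
In particular, $s\asymp1$. By (\ref{psi}), the function $h=t\psi(\lambda,\cdot)$ is
\begin{equation}\label{h}
h=2\xi\cdot y-\rho\,\xi_1s\,\ell_\omega(y)^2+\rho^2\xi_1F(\omega,s,y),
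\end{equation}
where $F=\Theta/s$ is bounded together with its derivatives. Let $p_T$ be the proportion of resonant points $(\xi,s)$ in (\ref{reg}). The Jacobian of $(t,\lambda)\mapsto(\xi,s)$ is of order $K^q/T$, and (\ref{reg}) has measure of order $K^qw$. Hence
\begin{equation}\label{VT}
T^{q/2-1}\mathcal V_T\lesssim T^{q/2}wp_T=\rho^{-q/2}\tau^qwp_T .
\end{equation}

If $K\le c_0$ for a small constant $c_0$, then $h=2\xi\cdot y+O(\rho K)$, and (\ref{sep}) gives $[h]\gtrsim K\ge N^4\rho$. There are then no resonant points. So assume $K>c_0$, and let $c$ be a sufficiently small constant. We first show that $p_T\lesssim\pr(P\text{ is resonant})$ for a random quadratic polynomial
\begin{equation}\label{P}
\begin{split}
P(y)&=2\zeta\cdot y-\rho\Gamma(y),\\
\Gamma(y)&=\beta\ell_\omega(y)^2+2s\ell_\omega(y)(\zeta_*\cdot y_*)+2(p\cdot y)(m\cdot y_*),
\end{split}
\end{equation}
with $\zeta,p\in\R^q$, $m\in\R^{q-1}$ and $\beta\in\R$. In doing so we may replace the law of the parameters by any law that dominates it up to a constant factor.

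\step{Case (a): $\tau\le1/\rho$.}
Use the coordinates $(\xi,d)$ with $d=s-s_0(\omega)$. Cover (\ref{reg}) by a grid of boxes with side $c$ in $\xi_1$, side $c\tau$ in each coordinate of $\xi_*$ and side $c\min(w,1/\tau)$ in $d$. Their union lies in a region of the same form. By (\ref{h}), $\partial_\xi^\alpha\partial_d^jh\lesssim\rho K^{1-|\alpha|}$ when $|\alpha|+j=2$. The second-order Taylor remainder on a box is therefore
\[
\lesssim\rho(\tau^2/K+1+K/\tau^2)\lesssim\rho .
\]
The last term of (\ref{h}) varies by $O(\rho^2\tau)=O(\rho)$ on a box. Let $(\zeta,\Delta d)$ denote the increment. The differential of $\omega$ is $(\zeta_*-\omega\zeta_1)/\xi_1$, and $|\zeta_1|\le c$. So the differential of $h$ equals (\ref{P}) up to $O(\rho)$, with
\[
m=0,\qquad\beta=\xi_1\Delta d+\nabla s_0(\omega)\cdot\zeta_* .
\]
Lemma~\ref{lem2} now applies. We have $\beta\lesssim c\tau$. Given the other variables, $\beta$ has density $\lesssim1/A$, where $A=\min(Kw,\tau)$.

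\step{Case (b): $\tau>1/\rho$.}
Use the coordinates $(\xi,s)$ and boxes with sides $c$, $c\tau$ and $c/(\rho K)$. Since $1/(\rho K)\le1/\tau\le\rho\le w$, their union again lies in a region of the form (\ref{reg}), and the Taylor remainder is again $O(\rho)$. Put $\beta=\xi_1\Delta s$. Up to $O(\rho)$, the differential of $h$ is
\[
D(\lambda,\zeta,\beta)=2\zeta\cdot y-\rho\{\beta\ell_\omega(y)^2+2(\lambda\cdot y)(\zeta_*\cdot y_*)\}+\rho^2F_1(\lambda,y)\cdot(\zeta,\beta),
\]
where $F_1$ is bounded together with its derivatives. By Lemma~\ref{lem2}, $p_T\lesssim\pr(D\text{ is resonant})$. Here we may take $\lambda$ uniform on a sector of a shell of thickness of order $w$. Independently, we may take $(\zeta_1,\zeta_*,\beta)$ uniform on a centered box with sides of order $1$, $\tau$ and $1/\rho$.

Apply Lemma~\ref{lem2} a second time, now to $D$. Use boxes with side $c\rho$ in each coordinate of $\lambda$, side $c$ in $\zeta_1$, and side $c/\rho$ in $\beta$ and in each coordinate of $\zeta_*$. On such a box, the increment of the expression in braces is
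\[
\Delta\beta\,\ell_\omega(y)^2+2(\lambda\cdot y)(\Delta\zeta_*\cdot y_*)+2(\Delta\lambda\cdot y)(\zeta_*\cdot y_*)+O(1),
\]
where $(\lambda,\zeta)$ may be taken at any point of the box. The increment of the last term of $D$ is $O\{\rho^2(\rho\tau+1/\rho)\}=O(\rho)$. Rename $(\zeta_*,\Delta\lambda,\Delta\zeta,\Delta\beta)$ as $(m,p,\zeta,\beta)$. Since $\lambda\cdot y=s\ell_\omega(y)$, we obtain (\ref{P}). We may take $\lambda,m,p,\zeta,\beta$ independent, with $m$ uniform on a centered cube of side of order $\tau$. The coordinates of $p$ are uniform on $[-c\rho,c\rho]$, and $\beta$ is uniform on $[-cA,cA]$, where now $A=1/\rho$.

\step{The probability of resonance.}
In both cases, $\omega$ has a bounded density and $\zeta_1$ is uniform on $[-c,c]$. The coordinates of $\zeta_*$ are uniform on $[-c\tau_1,c\tau_1]$, where $\tau_1=\min(\tau,1/\rho)$. Also $\|\rho\Gamma\|\lesssim c$, with a constant that does not depend on $c$. We claim that
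\begin{equation}\label{claim}
\pr(P\text{ is resonant})\lesssim N^C\rho^q\tau^{1-q}/\max(1,A).
\end{equation}

Divide the range of $\zeta$ into congruent cells whose sides are of constant order and at most $c$. Take two resonant polynomials (\ref{P}) whose values of $\zeta$ lie in the same cell, the other parameters being arbitrary. For small $c$, their difference has norm at most $\delta_0$. The difference is resonant, so by (\ref{sep}) its norm is $O(N\rho)$. Thus for each cell there are a fixed point $\zeta^0$ and a fixed quadratic form $\Gamma^0$ such that resonance implies
\begin{equation}\label{two}
|\zeta-\zeta^0|\lesssim N\rho,\qquad\|\Gamma-\Gamma^0\|\lesssim N .
\end{equation}
Given the cell, the first condition has probability $\lesssim(N\rho)^q$.

To treat the second condition, fix $\zeta$ and $m$, and write
\begin{align*}
\Gamma(y)={}&\beta y_1^2+2y_1(\beta\omega+s\zeta_*+p_1m)\cdot y_*\\
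&+\beta(\omega\cdot y_*)^2+2s(\omega\cdot y_*)(\zeta_*\cdot y_*)+2(p_*\cdot y_*)(m\cdot y_*).
\end{align*}
Compare two solutions $(\omega,s,\beta,p)$ of the condition. Denote their differences by $\delta$ and their averages by bars. The coefficient of $y_1^2$ gives $\delta\beta=O(N)$. We may therefore take the two values of $\beta$ equal, at the cost of another $O(N)$. The coefficient of $y_1y_*$ then gives
\[
\beta\,\delta\omega+\delta s\,\zeta_*=-\delta p_1\,m+O(N).
\]
Half the difference of the terms without $y_1$ is exactly
\[
(\bar\omega\cdot y_*)\{(\beta\,\delta\omega+\delta s\,\zeta_*)\cdot y_*\}+\bar s(\delta\omega\cdot y_*)(\zeta_*\cdot y_*)+(\delta p_*\cdot y_*)(m\cdot y_*).
\]
Combining the last two displays, we obtain the following relation between quadratic forms:
\[
\bar s(\delta\omega\cdot y_*)(\zeta_*\cdot y_*)=\{(\delta p_1\,\bar\omega-\delta p_*)\cdot y_*\}(m\cdot y_*)+O(N).
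\]
The norm of a product of two linear forms is comparable to the product of their norms. Apply this on $\R^{q-1}$, and then on the orthogonal complement of $m$. With $\perp$ denoting projection onto that complement, we find
\begin{equation}\label{om}
|\delta\omega||\zeta_*|\lesssim N+\rho|m|,\qquad|\delta\omega^\perp||\zeta_*^\perp|\lesssim N .
\end{equation}

In Case (a), $m=0$. By (\ref{om}) and $\delta\beta=O(N)$, the second condition in (\ref{two}) has conditional probability
\[
\lesssim N^C(1+|\zeta_*|)^{1-q}/\max(1,A).
\]
This bound changes by at most a constant factor within a cell. Since $E(1+|\zeta_*|)^{1-q}\prec\tau^{1-q}$, (\ref{claim}) follows.

In Case (b) with $q=1$, the restriction on $\beta$ gives (\ref{claim}) at once. For $q\ge2$, (\ref{om}) confines $\omega$ to a cylinder of measure
\[
\lesssim N^C(1+\rho|m|)(1+|\zeta_*|)^{-1}(1+|\zeta_*^\perp|)^{2-q}.
\]
The restriction on $\beta$ has probability $\lesssim N/A$. Given $(\omega,s,\beta)$, any two admissible values of $p$ satisfy $|\delta p||m|\lesssim N$, so the admissible $p$ have probability $\lesssim N^q(1+\rho|m|)^{-q}$. The conditional probability is therefore
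\[
\lesssim N^CA^{-1}(1+\rho|m|)^{1-q}(1+|\zeta_*|)^{-1}(1+|\zeta_*^\perp|)^{2-q}.
\]
This bound also changes by at most a constant factor within a cell. Integrating along $m$ and across $m$ separately shows that the average of the last two factors over $\zeta_*$ is $\prec\rho^{q-1}$. Finally, $E(1+\rho|m|)^{1-q}\prec(\rho\tau)^{1-q}$. This proves (\ref{claim}).

By (\ref{VT}) and (\ref{claim}),
\[
T^{q/2-1}\mathcal V_T\lesssim N^C\rho^{q/2}\,w\tau/\max(1,A).
\]
If $\tau\le\rho^{-1/2}$, then $w=NT^{-1/2}$ and $w\tau=N\rho^{1/2}$. If $\rho^{-1/2}<\tau\le\rho^{-1}$, then $w=N\rho$ and $w\tau/A=\max(1/\tau,w)\le N\rho^{1/2}$. If $\rho^{-1}<\tau\le2\rho^{-3/2}$, then $w\tau/A=N\rho^2\tau\le2N\rho^{1/2}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Step 1 and the relations (\ref{sand}) and (\ref{rep}) do not use the second condition in (\ref{class}), so they remain valid. Let $y_0$ be a support point. Let $\mathcal L^*$ be the lattice of all $k$ such that $k\cdot(Y-y_0)\in2\pi\mathbb Z$ almost surely. Choose $\mathcal B$ so large that the differences of the support points in $\mathcal B$ generate the same group as all differences of support points. Then $[v\cdot y]\gtrsim\operatorname{dist}(v,\mathcal L^*)$ for all $v\in\R^q$.

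Let $k_0$ be the shortest length of a nonzero element of $\mathcal L^*$, and let $x_0$ be an interior point of $I$. Put $t=\nu\sqrt n$ and $\lambda_k=k/(2\nu)$, where $\nu$ ranges over a short interval around $k_0/(2\sqrt{x_0})$. Choose a smooth $\chi_0$, supported in the interior of $I$, such that for all these $\nu$ the value $\chi_0(|\lambda_k|^2)$ is one when $|k|=k_0$ and zero for all other $k\in\mathcal L^*$. We evaluate
\[
J(t)=E\{\Omega\chi_0(\tilde W)e^{it\tilde W}\}=t^{q/2}\int\chi_1(\lambda)E\{\Phi_t(S)\chi_0(\tilde W)e^{itL(\lambda)}\}\,d\lambda .
\]

On $\mathcal B$ we have $t\psi(\lambda,y)-2\nu\lambda\cdot y\prec\rho$. By the argument of Step 5, the integrand is negligible unless $\lambda=\lambda_k+v/t$ with $k\in\mathcal L^*$ and $|v|\lesssim N$. The number of relevant $k$ is $\prec1$, and around each of them we insert the cutoff $\Omega_0(|v|/N^2)$. Since $2t\lambda_k\cdot Z=k\cdot\sum_iY_i$, (\ref{Pi}) gives, modulo $2\pi$,
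\[
tL(\lambda)=nk\cdot y_0-t|\lambda_k|^2+2v\cdot(Z-\lambda_k)+\nu E\Theta(\lambda_k,Y,0)-\nu\lambda_k^TU\lambda_k+O(N^C\rho).
\]
Also, $\Phi_t(S)\chi_0(\tilde W)-c_+^{-1}\Omega\chi_0(|Z|^2)\prec\rho$. After these substitutions we may drop $\Omega$. What remains is the expectation of a function of $(Z,U)$ whose third derivatives are $O(N^C)$. By Lindeberg's replacement argument, we may take $(Z,U)$ to be normal, with an error $O(N^C\rho)$.

The integral over $v$ is now a Fourier inversion in $Z$. Up to a negligible error, it equals $\pi^q\phi(\lambda_k)$ times the conditional expectation given $Z=\lambda_k$. Under this conditioning, $\lambda_k^TU\lambda_k$ is normal with mean $E(\lambda_k\cdot Y)^3$, and its variance is a quartic form in $\lambda_k$. Moreover, $E\Theta(\lambda,Y,0)$ is zero for $H_n$ and is $\frac23E(\lambda\cdot Y)^3$ for the other statistics. As $\lambda_k=k/(2\nu)$, these three quantities contribute a constant multiple of $\nu^{-2}$ to the exponent. So there are complex constants $\gamma_k$ such that, uniformly in $\nu$,
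\[
t^{q/2}|J(t)|=2^{-q/2}e^{-k_0^2/(8\nu^2)}\Bigl|\sum_{|k|=k_0}e^{ink\cdot y_0}e^{-\gamma_k/\nu^2}\Bigr|+o(1).
\]

By Dirichlet's approximation theorem, there is a subsequence of $n$ along which $e^{ink\cdot y_0}\to1$ for all these $k$. The entire function $z\mapsto\sum_ke^{-\gamma_kz}$ is nonzero at $z=0$, so its zeros are isolated. Along the subsequence, therefore, $|J(t)|\gtrsim n^{-q/4}$ on an interval $\mathcal T$ of values $t\asymp\sqrt n$ whose length is of order $\sqrt n$.

Let $\Delta(x)=\mu(1_x)-\Psi_n(x)$. The integral $\int\chi_0(x)e^{itx}\,d\Psi_n(x)$ is negligible on $\mathcal T$. Integrating by parts, we have, up to a negligible term,
\[
J(t)=-\int\{\chi_0'(x)+it\chi_0(x)\}\Delta(x)e^{itx}\,dx .
\]
Plancherel's theorem then gives, along the subsequence,
\[
\sup_{\operatorname{supp}\chi_0}|\Delta|\gtrsim\Bigl(\int_{\mathcal T}|J(t)|^2t^{-2}\,dt\Bigr)^{1/2}\gtrsim n^{-(q+1)/4}.
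\]
By (\ref{sand}), the left side exceeds $\sup_{x\in I}|\pr(W\le x)-\Psi_n(x)|$ by at most a term $\prec n^{-5/2}$. Since $(q+1)/4\le2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The second condition in (\ref{class}) was used only through (\ref{sep}) in the proof of Lemma~\ref{lem1}. It suffices to show that now
\begin{equation}\label{bin}
T^{q/2-1}\mathcal V_T\lesssim N^C\rho^{q/2-5}=N^Cn^{-(q-10)/4}.
\end{equation}

Make a linear change of $y$ to the coordinates in the theorem, and the dual change of $\lambda$. This preserves the form (\ref{psi}). Let the superscripts $(1)$ and $(2)$ denote the two groups, of sizes $q_1$ and $q_2$. Put
\[
\|P\|_0^2=E[\{P(Y)-P(Y')\}^2;\,Y,Y'\in\mathcal B].
\]
The null space of this seminorm decreases as $\mathcal B$ grows. Being finite dimensional, for large $\mathcal B$ it consists of the polynomials that are constant on the support. Therefore $\|P\|_0$ dominates, up to a constant, the coefficients of the products between the groups. It also dominates $\|P\|$ when $P$ is linear. In place of (\ref{sep}) we have $\|P\|_0\lesssim[P]$ for $\|P\|\le\delta_0$. As before, there is no resonance when $K\le c_0$.

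Let $K>c_0$. Fix $t$, and enlarge the shell to a fixed cube. In terms of $\xi=t\rho\lambda$,
\[
h=2\xi\cdot y-(\xi\cdot y)^2/t+t\rho^3\Theta(\lambda,y,\rho).
\]
Its second derivatives in $\xi$ are $O(\rho/K)$, and its differential is
\[
2\zeta\cdot y-2\rho(\lambda\cdot y)(\zeta\cdot y)+\rho^2\nabla_\lambda\Theta\cdot\zeta .
\]
Apply Lemma~\ref{lem2} with cubes of side $c\tau$. If $\tau>1/\rho$, apply it again, with sides $c\rho$ in $\lambda$ and $c/\rho$ in $\zeta$. The errors are $O(\rho)$ as in Cases (a) and (b). The proportion of resonant $\lambda$ is thus at most a constant times the probability that
\[
P(y)=2\zeta\cdot y-2\rho\{(\lambda\cdot y)(\zeta\cdot y)+(p\cdot y)(m\cdot y)\}
\]
is resonant. Here $\lambda,\zeta,p,m\in\R^q$ are independent and uniform on centered cubes with sides of order $1$, $c\tau_1$, $c\rho$ and $\tau$, except that $m=0$ when $\tau\le1/\rho$.

Fix a cell for $\zeta$. For given $(\lambda,p,m)$, two values of $P$ differ by $2(\delta\zeta\cdot y)(1-\rho\lambda\cdot y)$, whose seminorm is $\gtrsim|\delta\zeta|$. So the resonant $\zeta$ make up a proportion $\lesssim(N\rho)^q$ of the cell. Moreover, resonance somewhere in the cell forces the matrix
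\[
\lambda^{(1)}\zeta^{(2)T}+\zeta^{(1)}\lambda^{(2)T}+p^{(1)}m^{(2)T}+m^{(1)}p^{(2)T}
\]
to be within $O(N)$ of a fixed matrix. Here $\zeta$ may be any point of the cell.

Fix $\zeta$ and $m$, and let $\tilde\zeta^{(j)}$ be the component of $\zeta^{(j)}$ orthogonal to $m^{(j)}$. Multiply the matrix on the left by the projection orthogonal to $\zeta^{(1)}$ and $m^{(1)}$, and on the right by the projection orthogonal to $m^{(2)}$. This confines $q_1-2$ orthogonal components of $\lambda^{(1)}$ to intervals of length $O(N/|\tilde\zeta^{(2)}|)$. The same holds with the groups exchanged. So the admissible $\lambda$ have probability
\[
\lesssim N^C(1+|\tilde\zeta^{(2)}|)^{2-q_1}(1+|\tilde\zeta^{(1)}|)^{2-q_2}.
\]
Given $\lambda$, projecting orthogonally to $m^{(1)}$ on the left, or to $m^{(2)}$ on the right, shows that the admissible $p$ have probability
\[
\lesssim N^C(1+\rho|m^{(2)}|)^{1-q_1}(1+\rho|m^{(1)}|)^{1-q_2}.
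\]
Since $|q_1-q_2|\le1$, the first bound has average $\lesssim N^C\tau_1^{4-q}$ over $\zeta$, and the second has average $\lesssim N^C(\tau/\tau_1)^{2-q}$ over $m$. The proportion of resonant $\lambda$ is therefore
\[
\lesssim N^C\rho^q\tau^{-q}\tau_1^2\tau^2\lesssim N^C\rho^{q-5}\tau^{-q}.
\]
Multiplying by $T^{q/2}=\rho^{-q/2}\tau^q$ gives (\ref{bin}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the Fuk--Nagaev inequality with $r=3$, the average $n^{-1}\sum_i|Y_i|^{42}$ is at most $M+1$ with probability $1-O(n^{-2})$. On $E_n$, the sample moments of order at most four are within $o(1)$ of the population moments. On the intersection of these events, the centered and standardized empirical distribution belongs to $\mathcal F(M')$ for a constant $M'$, and its Bartlett factor is $b_n$.

By (\ref{mainR}), the bootstrap distribution function is then $G_q\{(1-b_n/n)x\}+O(r_n)$ on compact subsets of $(0,\infty)$. Hence
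\[
(1-b_n/n)\hat c=G_q^{-1}(1-\alpha)+O(r_n),
\]
with a nonrandom bound on the remainder. The result follows from (\ref{main}) applied to $(1-b_n/n)R_n$.
\end{proof}

\end{document}
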